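% Claude. Autonomous unpublished manuscript
\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newc\renewcommand{\relax}{}
\end{document}

The preamble above is to be disregarded; the paper follows in full.

# Non-balanced manifolds without closed positive currents

**Abstract.** We construct a compact complex manifold which carries neither a balanced metric nor a nonzero closed positive $(1,1)$-current. Thus the current in Michelsohn's criterion cannot always be chosen closed, and $(n-1)$-weakly Kähler manifolds need not be $(n-1)$-Kähler. The construction uses monotone one-forms on a non-convex affine domain.

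## 1. Introduction

The existence of a $p$-Kähler structure is governed by positive currents which are $\partial\bar\partial$-closed, but not necessarily closed. We show that, for balanced metrics, the non-closed currents cannot be dispensed with.

**Theorem 1.1.** *There is a compact complex manifold $X$ of dimension $20$ with the following two properties.*

1. *There is a smooth real $1$-form $\eta$ on $X$ such that $(d\eta)^{1,1}$ is semi-positive and nowhere zero. In particular, $X$ admits no balanced metric.*
2. *Every $d$-closed positive $(1,1)$-current on $X$ is zero.*

A Hermitian metric $\omega$ in dimension $n$ is *balanced* if $d\omega^{n-1}=0$. This is the case $p=n-1$ of the $p$-Kähler condition. By Michelsohn [Mi], following Harvey–Lawson [HL], a compact complex manifold is non-balanced exactly when it carries a nonzero positive current which is the $(1,1)$-component of a $d$-exact current. Alessandrini [A] calls a manifold *$(n-1)$-weakly Kähler* if it has a Hermitian metric for which $\partial\omega^{n-1}$ is $\partial\bar\partial$-exact. Equivalently, it carries no *closed* current of Michelsohn's type.

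**Corollary 1.2.**

1. *For every $n\geq 20$ there is a compact $(n-1)$-weakly Kähler manifold of dimension $n$ which is not $(n-1)$-Kähler.*
2. *On the manifold $X$ of Theorem 1.1, every real Aeppli class of bidegree $(19,19)$ contains the $19$-th power of a Gauduchon metric. Thus an Aeppli class may contain both such a power and a closed form, while the manifold has no balanced metric at all.*

For $n=2$ the two conditions are equivalent, by the Kähler criterion for surfaces; see Buchdahl [Bu] and Lamari [La]. On projective manifolds, closed currents determine the whole balanced cone, by Fu–Xiao [FX] and Witt Nyström [WN]. In general one has the hierarchy

$$\text{balanced}\ \Longrightarrow\ (n-1)\text{-weakly Kähler}\ \Longrightarrow\ \text{strongly Gauduchon}. \tag{1.1}$$

The second implication is strict already for three-dimensional nilmanifolds [COUV], where the obstruction to a balanced metric is a closed form. To our knowledge, no example separating the first two classes was known. We do not claim that the dimension $20$ is minimal.

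The motivation comes from the $\partial\bar\partial$-lemma. Rao–Wan–Zhao [RWZ] proved that a mild form of this lemma makes $p$-Kähler structures stable under small deformations. Popovici [Po] conjectured that, for $p=n-1$, the full lemma even produces such a structure: every compact $\partial\bar\partial$-manifold should be balanced. Every $\partial\bar\partial$-manifold is $(n-1)$-weakly Kähler, so a natural route to the conjecture is to reverse the first implication in (1.1). This means converting a closed representative of a Gauduchon class into a positive closed one.

Corollary 1.2 shows that this is impossible in general. **We do not settle Popovici's conjecture itself**: our manifold is not a $\partial\bar\partial$-manifold (Proposition 5.1).

The construction has three steps.

- We start from the homogeneous affine domain $\{h>0\}\subset\mathbb R^3$, where $h=x_1+x_2x_3$. It carries the invariant non-negative tensor $h\,dx_2^2$, which is the symmetrized derivative of a one-form.
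- That one-form is not invariant. We make it invariant by a twisted cotangent lift, which adds four variables.
- We pass to the tube over the enlarged domain and obtain a compact quotient by adjoining a Galois conjugate.

Without the term $x_2x_3$, the tensor corresponds to the familiar form $\operatorname{Im}w\,\sqrt{-1}\,dz\wedge d\bar z$ on an Inoue surface, and $-\log h$ is the potential of a closed positive form. The term $x_2x_3$ makes the domain non-convex and destroys this closed form. The use of algebraic units and Galois conjugates goes back to Inoue [In] and Oeljeklaus–Toma [OT]. The passage from affine domains to tubes is classical in Hessian geometry [Sh].

Throughout, $\alpha^{p,q}$ denotes the $(p,q)$-component of a form $\alpha$. An invariant form on $\Gamma\backslash G$ is one induced by a left-invariant form on $G$.

## 2. Weakly Kähler structures and positive currents

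This section collects the standard facts that we need.

### 2.1. The $(n-1)$-weakly Kähler condition

Let $M$ be a compact complex manifold of dimension $n$. Every strictly positive $(n-1,n-1)$-form on $M$ is the $(n-1)$-th power of a Hermitian metric [Mi].

**Definition 2.1** ([A]). $M$ is *$(n-1)$-weakly Kähler* if there are a strictly positive $(n-1,n-1)$-form $\Omega$ and an $(n-1,n-2)$-form $\alpha$ with $\partial\Omega=\partial\bar\partial\alpha$. Equivalently, $\Omega-\bar\partial\alpha-\partial\bar\alpha$ is $d$-closed.

If $\omega$ is a Gauduchon metric, then $\partial\omega^{n-1}$ is $d$-closed and $\partial$-exact. Hence the $(n,n-1)$-th mild $\partial\bar\partial$-lemma of [RWZ] already implies this condition.

**Lemma 2.2.** *$M$ has no nonzero closed positive $(1,1)$-current if and only if it has a strictly positive $(n-1,n-1)$-form of the type $\bar\partial\alpha+\partial\bar\alpha$.*

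*Proof.* Such a form pairs to zero with a closed current, and pairs positively with a nonzero positive current. This proves one direction.

Conversely, suppose that the space of forms $\bar\partial\alpha+\partial\bar\alpha$ misses the open convex cone of strictly positive forms. The Hahn–Banach theorem then gives a nonzero positive $(1,1)$-current annihilating this space. Such a current is closed. ∎

### 2.2. Invariant closed forms

Let $G$ be a connected Lie group with a left-invariant complex structure $J$, and let $\Gamma\subset G$ be a cocompact lattice. The next lemma is the usual symmetrization argument; compare [Be].

**Lemma 2.3.** *If $\Gamma\backslash G$ carries a nonzero closed positive $(1,1)$-current $T$, then it carries a nonzero closed semi-positive invariant $(1,1)$-form.*

*Proof.* Integration gives a perfect pairing between invariant forms of complementary bidegrees. So there is a unique invariant $(1,1)$-form $\beta$ with $\int\beta\wedge\psi=T(\psi)$ for all invariant $\psi$. Testing against positive invariant forms shows that $\beta\geq0$ and $\beta\neq0$.

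For an invariant $(2n-3)$-form $\chi$ we have $\int d\beta\wedge\chi=-T(d\chi)=0$. Hence $d\beta=0$. ∎

**Lemma 2.4.** *Let $\beta$ be a closed semi-positive $(1,1)$-form on the Lie algebra $\mathfrak g$ of $G$. Then*

$$\mathfrak k=\{e\in\mathfrak g:\ \beta(e,Je)=0\}$$

*is the kernel of $\beta$, and it is a $J$-invariant subalgebra. Moreover, if $[e,f]=0$, then*

$$\beta([H,e],f)+\beta(e,[H,f])=0\qquad\text{for all }H\in\mathfrak g. \tag{2.1}$$

*Proof.* The Cauchy–Schwarz inequality identifies $\mathfrak k$ with the kernel, which is $J$-invariant. The remaining assertions follow from the closedness condition

$$\beta([e,f],H)+\beta([f,H],e)+\beta([H,e],f)=0.\qquad∎$$

## 3. Monotone one-forms on affine domains

### 3.1. Tubes

Let $W$ be an open subset of a real affine space with direction space $A$. For a one-form $a=\sum a_j\,dx_j$ on $W$, put

$$Da=\sum_{j,k}s_{jk}\,dx_j\,dx_k,\qquad s_{jk}=\frac12\Big(\frac{\partial a_k}{\partial x_j}+\frac{\partial a_j}{\partial x_k}\Big).$$

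The operator $D$ commutes with affine maps. We call $a$ *monotone* if $Da\geq0$.

On the tube $W+\sqrt{-1}A$, with coordinates $z=x+\sqrt{-1}y$, define the real one-form

$$\eta_a=\sum_j a_j(x)\,dy_j.$$

**Lemma 3.1.** *We have*

$$(d\eta_a)^{1,1}=\frac{\sqrt{-1}}2\sum_{j,k} s_{jk}\,dz_j\wedge d\bar z_k.$$

*The form $\eta_a$ is invariant under imaginary translations. It is also invariant under the complexification of any affine automorphism of $W$ which preserves $a$.*

*Proof.* The $(1,1)$-component of $dx_j\wedge dy_k$ is $\frac12(dx_j\wedge dy_k+dx_k\wedge dy_j)$, which gives the formula. A complexified real affine map transforms the $dx_j$ and the $dy_j$ by the same matrix, which gives the invariance. ∎

### 3.2. The domain above a saddle

Let $E=\mathbb R^4$, with linear coordinates $x_0,x_1,x_2,x_3$. Set

$$h=x_1+x_2x_3,\qquad V=\{x\in E:\ x_0=1,\ h>0\}.$$

For $s,t\in\mathbb R$ and $r>0$, consider the linear maps

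$$u(s,t)x=(x_0,\ x_1-tx_2-sx_3-stx_0,\ x_2+sx_0,\ x_3+tx_0),$$

$$\delta(r)x=(x_0,\ r^2x_1,\ r^{-1}x_2,\ r^3x_3).$$

On $V$, the maps $u(s,t)$ preserve $h$, and $\delta(r)$ multiplies $h$ by $r^2$. The $u(s,t)$ form a group isomorphic to $\mathbb R^2$, and

$$\delta(r)\,u(s,t)\,\delta(r)^{-1}=u(r^{-1}s,r^3t).$$

Since $(h,x_2,x_3)$ are global coordinates on $V$, the group $G_0=\{u(s,t)\delta(r)\}$ acts simply transitively on $V$. It preserves the tensor $h\,dx_2^2$.

Define

$$a^0=-\frac{x_2^2}{2}\,dx_1+\Big(x_1x_2+\frac{x_2^2x_3}{2}\Big)dx_2-\frac{x_2^3}{6}\,dx_3 .$$

Direct differentiation gives

$$Da^0=h\,dx_2^2,\qquad \delta(r)^*a^0=a^0. \tag{3.1}$$

Hence $D(g^*a^0-a^0)=0$ for every $g\in G_0$.

On a connected domain, the solutions of Killing's equation $Da=0$ are the forms $\sum c_{jk}x_j\,dx_k+\sum c_k\,dx_k$ with $(c_{jk})$ skew-symmetric. Since $x_0=1$ on $V$, there is therefore a unique skew-symmetric bilinear form $\kappa_g$ on $E$ such that

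$$g^*a^0-a^0=2\kappa_g(x,dx)\quad\text{on }V. \tag{3.2}$$

By uniqueness,

$$\kappa_{gg'}=\kappa_{g'}+g'^*\kappa_g,\qquad \kappa_{\delta(r)}=0. \tag{3.3}$$

The entries of $\kappa_{u(s,t)}$ are polynomials in $s,t$ with rational coefficients.

### 3.3. An invariant monotone one-form

Let $W=V\times E^*$, a domain in a seven-dimensional affine space. Write its points as $(x,v)$, and put

$$a=a^0+v(dx)-dv(x).$$

The two added terms together solve Killing's equation, so

$$Da=h\,dx_2^2\quad\text{on }W. \tag{3.4}$$

For $g\in G_0$ and a bilinear form $B$ on $E$, define a linear automorphism of $E\oplus E^*$ by

$$F_{g,B}(x,v)=\big(gx,\ (v+B(x,\cdot))\circ g^{-1}\big).$$

These maps preserve $W$ and satisfy

$$F_{g,B}\circ F_{g',B'}=F_{gg',\,B'+g'^*B}. \tag{3.5}$$

For $\lambda\in E^*$, let $\sigma_\lambda$ be the symmetric form

$$\sigma_\lambda(x,x')=x_0\,\lambda(x')+\lambda(x)\,x_0'.$$

**Proposition 3.2.** *The maps $F_{g,\sigma_\lambda-\kappa_g}$, with $g\in G_0$ and $\lambda\in E^*$, form a group $G_1$. This group acts simply transitively on $W$ and preserves $a$.*

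*Proof.* Each $g\in G_0$ preserves $x_0$, so $g^*\sigma_\lambda=\sigma_{\lambda\circ g}$. Together with (3.3) and (3.5), this shows that $G_1$ is a group.

The kernel of $G_1\to G_0$ acts on the fiber over $x\in V$ by the translations $v\mapsto v+\lambda+\lambda(x)x_0$. Here $x_0$ is regarded as an element of $E^*$. The linear map $\lambda\mapsto\lambda+\lambda(x)x_0$ has eigenvalues $1,1,1,2$, so it is invertible. Hence $G_1$ is simply transitive.

Finally, (3.2) gives

$$F_{g,B}^*a=a+2\kappa_g(x,dx)+B(x,dx)-B(dx,x).$$

The right-hand side equals $a$ when the skew-symmetric part of $B$ is $-\kappa_g$. ∎

## 4. Proof of the main result

### 4.1. The compact quotient

Let $A=\{x_0=0\}\oplus E^*$ be the direction space of $W$, and let $U=W+\sqrt{-1}A$ be the tube over $W$. The group $P=G_1\ltimes\sqrt{-1}A$ acts holomorphically and simply transitively on $U$. By Lemma 3.1 and Proposition 3.2, it preserves $\eta_a$.

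We write $\delta(r)$ also for $F_{\delta(r),0}$. Then $P=N\rtimes\{\delta(r)\}$, where $N$ consists of the elements lying over the maps $u(s,t)$.

The group $N$ is unipotent of dimension $13$. It is parametrized by

$$(s,t,\lambda,b)\in\mathbb R^2\times E^*\times A,$$

where $\sqrt{-1}b$ is the imaginary translation. In these parameters the group law is polynomial with rational coefficients. Conjugation by $\delta(r)$ is diagonal and multiplies each parameter by $r^k$, with the following weights $k$.

| Parameters | Weights |
|---|---|
| $s,\ t$ | $-1,\ 3$ |
| $\lambda$, in the basis $x_0,x_1,x_2,x_3$ of $E^*$ | $0,\ -2,\ 1,\ -3$ |
| $b$, along $\partial/\partial x_1,\ \partial/\partial x_2,\ \partial/\partial x_3$ | $2,\ -1,\ 3$ |
| $b$, along the basis $x_0,x_1,x_2,x_3$ of $E^*$ | $0,\ -2,\ 1,\ -3$ |

Thus the Lie algebra of $N$ has a grading $\mathfrak n=\bigoplus\mathfrak n_k$ defined over $\mathbb Q$.

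Conjugation by $F_{g,-\kappa_g}$ acts on both copies of $E^*$ in the table by $\lambda\mapsto\lambda\circ g^{-1}$. Since $x_2\circ u(s,0)^{-1}=x_2-sx_0$, it follows that

$$\mathfrak n_0\subset[\mathfrak n_{-1},\mathfrak n_1]. \tag{4.1}$$

Let $\varepsilon>1$ be the real root of $T^3-T-1$, and let $\varepsilon'$ be one of the two non-real roots. Then $\varepsilon$ is a unit of $K=\mathbb Q(\varepsilon)$. Moreover $K\otimes_{\mathbb Q}\mathbb R=\mathbb R\times\mathbb C$ and $\varepsilon|\varepsilon'|^2=1$. Choose $\mu\in\mathbb C$ with $e^{\mu\log\varepsilon}=\varepsilon'$. Then $\operatorname{Re}\mu=-\frac12$.

Let $N_{\mathbb C}$ be the simply connected complex Lie group with Lie algebra $\mathfrak n_{\mathbb C}=\mathfrak n\otimes\mathbb C$. Define

$$G=(N\times N_{\mathbb C})\rtimes\mathbb R,$$

where $\tau\in\mathbb R$ acts on $\mathfrak n_k$ by $e^{k\tau}$ and on $\mathfrak n_k\otimes\mathbb C$ by $e^{k\mu\tau}$.

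The group $G$ acts on $U$ through $G/N_{\mathbb C}=P$. It acts on $N_{\mathbb C}$ through $G/N$, by left translations and complex automorphisms. The resulting action on $U\times N_{\mathbb C}$ is holomorphic and simply transitive. We use the base point

$$x=(1,1,0,0),\qquad v=0,\qquad \text{zero imaginary part},\qquad 1\in N_{\mathbb C}$$

to identify $G$ with $U\times N_{\mathbb C}$. This gives a left-invariant complex structure $J$ on $G$.

Choose a homogeneous rational basis of $\mathfrak n$. Let $\Lambda$ be its span over the ring of integers of $K$. Via the two embeddings of $K$, it is a lattice in the vector space $\mathfrak n\oplus\mathfrak n_{\mathbb C}$.

For a sufficiently divisible integer $q$, the Baker–Campbell–Hausdorff formula shows that $\exp(q\Lambda)$ is a subgroup of $N\times N_{\mathbb C}$. It is a cocompact lattice, by Malcev's theorem [Ra, Chapter II]. The element $\tau=\log\varepsilon$ multiplies the part of $\Lambda$ of weight $k$ by the unit $\varepsilon^k$, and so preserves $\Lambda$. Therefore

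$$\Gamma=\exp(q\Lambda)\rtimes(\log\varepsilon)\mathbb Z$$

is a cocompact lattice in $G$. We set

$$X=\Gamma\backslash G=\Gamma\backslash(U\times N_{\mathbb C}).$$

This is a compact complex manifold of dimension $7+13=20$.

### 4.2. The obstruction to balanced metrics

The pullback of $\eta_a$ to $U\times N_{\mathbb C}$ is $G$-invariant, so it descends to a real one-form $\eta$ on $X$. By Lemma 3.1 and (3.4),

$$(d\eta)^{1,1}=\frac{\sqrt{-1}}2\,h\,dz_2\wedge d\bar z_2 .$$

This form is semi-positive and nowhere zero. A balanced metric $\omega$ would give

$$0=\int_X d\eta\wedge\omega^{19}=\int_X(d\eta)^{1,1}\wedge\omega^{19}>0.$$

This proves Theorem 1.1(1).

### 4.3. Vanishing of closed positive currents

By Lemma 2.3, it suffices to show that every closed semi-positive $(1,1)$-form $\beta$ on $\mathfrak g$ vanishes. Let $\mathfrak k$ be its kernel, and let $H\in\mathfrak g$ be the generator of the factor $\mathbb R$. We prove $\mathfrak k=\mathfrak g$ in three steps.

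*Step 1: the conjugate factor.* On $\mathfrak n_{\mathbb C}$, the structure $J$ is multiplication by $\sqrt{-1}$. For $e\in\mathfrak n_k\otimes\mathbb C$ we have $[e,Je]=0$ and $[H,e]=k\mu e$. So (2.1) gives

$$2k\operatorname{Re}\mu\cdot\beta(e,Je)=0.$$

Hence $\mathfrak n_k\otimes\mathbb C\subset\mathfrak k$ for $k\neq0$. Since $\mathfrak k$ is a subalgebra, (4.1) yields $\mathfrak n_{\mathbb C}\subset\mathfrak k$.

*Step 2: the added variables.* For $\lambda\in E^*$, let $S_\lambda\in\mathfrak n$ be the generator of the one-parameter group $F_{1,\tau\sigma_\lambda}$. Let $I_\lambda\in\mathfrak n$ be the generator of the imaginary translations along $\lambda$.

These elements span an abelian ideal $\mathfrak f$ of $\mathfrak g$. Evaluating the corresponding vector fields at the base point gives

$$JS_{x_0}=2I_{x_0},\qquad JS_{x_1}=I_{x_1}+I_{x_0},\qquad JS_{x_2}=I_{x_2},\qquad JS_{x_3}=I_{x_3}. \tag{4.2}$$

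In particular $J\mathfrak f=\mathfrak f$.

By (2.1), two vectors of $\mathfrak f$ of weights $k$ and $l$ are $\beta$-orthogonal unless $k+l=0$. The weights in $\mathfrak f$ are $0,-2,1,-3$. Hence a vector $e\in\mathfrak f$ of nonzero weight satisfies $\beta(e,\mathfrak f)=0$. In particular $\beta(e,Je)=0$, so $e\in\mathfrak k$.

Now (4.2) gives $I_{x_0}=JS_{x_1}-I_{x_1}\in\mathfrak k$, and then $S_{x_0}\in\mathfrak k$. Thus $\mathfrak f\subset\mathfrak k$.

*Step 3: the tube over $V$.* By the first two steps, both $\beta$ and $J$ descend to the quotient $\mathfrak g/(\mathfrak f\oplus\mathfrak n_{\mathbb C})$. This quotient is the Lie algebra of $G_0\ltimes\sqrt{-1}\,\mathbb R^3$.

It has a basis $H,\xi,\zeta,e_1,e_2,e_3$. Here $\xi$ and $\zeta$ generate $u(s,0)$ and $u(0,t)$, and $e_j$ generates the imaginary translations along $\partial/\partial x_j$. At the base point,

$$JH=2e_1,\qquad J\xi=e_2,\qquad J\zeta=e_3.$$

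The formula for $u(s,t)$ gives

$$[\xi,e_2]=0,\qquad[\zeta,e_3]=0,\qquad[\xi,e_3]=-e_1.$$

Both $\xi$ and $e_2$ have weight $-1$, and both $\zeta$ and $e_3$ have weight $3$. By (2.1), $\beta(\xi,J\xi)=\beta(\zeta,J\zeta)=0$. So $\xi,e_2,\zeta,e_3$ lie in the kernel.

The kernel is a $J$-invariant subalgebra. It therefore contains $e_1=-[\xi,e_3]$, and hence also $H$. Thus $\beta=0$, and Theorem 1.1 is proved. ∎

**Remark 4.1.** The bracket $[\xi,e_3]=-e_1$ is the contribution of the term $x_2x_3$ in $h$. On an Inoue surface there is no such bracket, and a closed positive form survives on the plane spanned by $H$ and $JH$.

*Proof of Corollary 1.2.* By Theorem 1.1(2) and Lemma 2.2, $X$ carries a strictly positive $(19,19)$-form $\Omega=\bar\partial\alpha+\partial\bar\alpha$.

Let $\Psi$ be any real $\partial\bar\partial$-closed $(19,19)$-form. For large $C$, the form $\Psi+C\Omega$ is strictly positive and lies in the Aeppli class of $\Psi$. This proves (2), and also (1) for $n=20$.

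For $n=20+k$ with $k\geq1$, consider $X\times\mathbb P^k$. Let $\nu$ be a volume form on $X$ and $\omega_{FS}$ the Fubini–Study form. The form

$$\Omega\wedge\omega_{FS}^k+\nu\wedge\omega_{FS}^{k-1}$$

is strictly positive. Its first summand is Aeppli-exact and its second is closed. So $X\times\mathbb P^k$ is $(n-1)$-weakly Kähler. The pullback of $\eta$ shows, as in Subsection 4.2, that it is not balanced. ∎

## 5. Relevance to the $\partial\bar\partial$-lemma and deformations

No positive $(1,1)$-current detects a failure of the $\partial\bar\partial$-lemma in bidegree $(1,1)$ on $X$, since no nonzero one is closed. An indefinite form does.

**Proposition 5.1.** *The form $\Theta=\sqrt{-1}\,\partial\bar\partial\log h$ descends to $X$. It is $d$-exact there, but not $\partial\bar\partial$-exact.*

*Proof.* The group $G$ multiplies $h$ by positive constants. Hence $\bar\partial\log h$ descends to $X$, and $\Theta=d(\sqrt{-1}\,\bar\partial\log h)$.

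At every point, $\Theta$ is strictly negative in the direction $\partial/\partial z_1$. If $\Theta=\sqrt{-1}\,\partial\bar\partial f$ for a real function $f$ on $X$, this is impossible at a minimum point of $f$. ∎

The weakly Kähler structure of $X$ is nevertheless locally stable, without any $\partial\bar\partial$-hypothesis.

**Proposition 5.2.** *Every sufficiently small differentiable deformation $X_t$ of $X$ is $19$-weakly Kähler and carries no nonzero closed positive $(1,1)$-current.*

*Proof.* The form $\Omega$ above is the $(19,19)$-component of $d(\alpha+\bar\alpha)$. Trivialize the family differentiably. For small $t$, the $(19,19)$-component of the same exact form on $X_t$ is still strictly positive. It is of the type $\bar\partial_t\alpha_t+\partial_t\bar\alpha_t$, so Lemma 2.2 applies. ∎

Proposition 5.1 suggests the following repair of the statement disproved by Corollary 1.2. A positive answer would imply Popovici's conjecture.

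**Question 5.3.** Let $M$ be a compact $(n-1)$-weakly Kähler manifold of dimension $n$ on which every $d$-exact $(1,1)$-form is $\partial\bar\partial$-exact. Is $M$ balanced?

## References

- [A] L. Alessandrini, *Classes of compact non-Kähler manifolds*, C. R. Math. Acad. Sci. Paris 349 (2011).
- [Be] F. A. Belgun, *On the metric structure of non-Kähler complex surfaces*, Math. Ann. 317 (2000).
- [Bu] N. Buchdahl, *On compact Kähler surfaces*, Ann. Inst. Fourier 49 (1999).
- [COUV] M. Ceballos, A. Otal, L. Ugarte and R. Villacampa, *Invariant complex structures on 6-nilmanifolds: classification, Frölicher spectral sequence and special Hermitian metrics*, J. Geom. Anal. 26 (2016).
- [FX] J. Fu and J. Xiao, *Relations between the Kähler cone and the balanced cone of a Kähler manifold*, Adv. Math. 263 (2014).
- [HL] R. Harvey and H. B. Lawson, *An intrinsic characterization of Kähler manifolds*, Invent. Math. 74 (1983).
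- [In] M. Inoue, *On surfaces of class $\mathrm{VII}_0$*, Invent. Math. 24 (1974).
- [La] A. Lamari, *Courants kählériens et surfaces compactes*, Ann. Inst. Fourier 49 (1999).
- [Mi] M. L. Michelsohn, *On the existence of special metrics in complex geometry*, Acta Math. 149 (1982).
- [OT] K. Oeljeklaus and M. Toma, *Non-Kähler compact complex manifolds associated to number fields*, Ann. Inst. Fourier 55 (2005).
- [Po] D. Popovici, *Aeppli cohomology classes associated with Gauduchon metrics on compact complex manifolds*, Bull. Soc. Math. France 143 (2015).
- [Ra] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.
- [RWZ] S. Rao, X. Wan and Q. Zhao, *On local stabilities of $p$-Kähler structures*, Compos. Math. 155 (2019).
- [Sh] H. Shima, *The Geometry of Hessian Structures*, World Scientific, 2007.
- [WN] D. Witt Nyström, *Duality between the pseudoeffective and the movable cone on a projective manifold*, with an appendix by S. Boucksom, J. Amer. Math. Soc. 32 (2019).
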